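\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tle}{\preccurlyeq_{\mathrm{tr}}}
\renewcommand{\epsilon}{\varepsilon}

\title{Regularity and commuting semicirculars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the Gould--Robert theorem on pureness and quasitraces for C*-algebras with a weakly selfless unital completely positive map.
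\end{abstract}
\maketitle

\section{Introduction}
A GNS-faithful state on a unital C*-algebra $A$ is selfless if, roughly speaking, an ultrapower of $A$ has room for a nontrivial C*-algebra in reduced free position with respect to $A$. Robert introduced this notion in \cite{selfless}, and it has become a standard route to strict comparison \cite{AGKEP,Ozawa}. Gao, Junge, Kunnawalkam Elayavalli, Patchell, and Robert extended it to completely positive maps \cite{GJKEPR}. In their terminology, a unital completely positive (ucp) map $\phi\colon A\to A$ is \emph{weakly selfless} if the C*-algebra generated by $A$ and an infinite free family of $A$-valued semicirculars of covariance $\phi$ maps into an ultrapower of $A$, with $A$ going to the constant sequences.

A C*-algebra is \emph{pure} when its Cuntz semigroup is both almost unperforated and almost divisible. Our purpose is to give a simpler proof of the main theorem of \cite{GR}.

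\begin{theorem}[Gould--Robert]\label{thm:main}
Let $\phi$ be a weakly selfless ucp map on a unital C*-algebra $A$. Assume that $\phi$ carries each approximate unit of each closed two-sided ideal of $A$ to an approximate unit of that ideal. Then $A$ is pure, and all lower semicontinuous $[0,\infty]$-valued $2$-quasitraces on $A$ are traces.
\end{theorem}

Gould and Robert use this theorem to show that $C_r^*(\mathbb F_2)\otimes B$ is pure for all unital $B$, and to reprove Haagerup's theorem on quasitraces of exact C*-algebras \cite{Haagerup}. Their proof, the only one we know of, has two branches. The first establishes a property called strict $\phi$-comparison, using several permanence theorems for selfless maps from \cite{GJKEPR}. The second establishes the global Glimm halving property. Almost divisibility is then obtained from Thiel's theorem on ranks of operators \cite[Theorem~4.4]{Thiel}.

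We replace both branches by one construction. Given a positive $b\in A$, we write down isometries $t_1,t_2,\ldots$ in the sequence algebra of a Toeplitz--Pimsner algebra over $A$ such that
$$
t_ib=bt_i,\qquad t_i^*xt_j=\delta_{ij}\,t_1^*xt_1\quad (x\in A),
$$
and such that the elements $t_i+t_i^*$ lie in the sequence algebra of the semicircular subalgebra (Theorem~\ref{thm:commuting}). These elements form a free semicircular family commuting with $b$, and weak selflessness lets us bring relations involving them back to $A$. After this construction $\phi$ plays no further role, and the conclusions of Theorem~\ref{thm:main} are derived from the triangle inequality in Hilbert space (Lemma~\ref{lem:dominant}). The scheme is as follows.
{\small
$$
\begin{array}{ccc}
\text{Hypotheses of Theorem~\ref{thm:main}} & & \\
\Downarrow & & \\
\text{Semicirculars commuting with a given element} & \Longrightarrow & \text{Almost divisibility}\\
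\Downarrow & & \\
\text{Cuntz comparison from Cuntz--Pedersen comparison} & \Longrightarrow & \text{Almost unperforation}\\
\Downarrow & & \\
\text{$2$-quasitraces are traces} & &
\end{array}
$$
}
Strict $\phi$-comparison, Glimm halving, Thiel's theorem, and the permanence theorems are not needed. We rely only on the Fock space model for semicirculars and on the basic facts about Cuntz comparison and quasitraces listed in Section~\ref{sec:prelim}.

Several ideas are borrowed. Splitting a semicircular into a dominant creation part and a smaller annihilation part is Haagerup's method \cite{Haagerup}, and it is also the basis of the comparison argument in \cite{GR}. Covariances of the form $\phi(c\,\phi(\cdot)\,c)$, and the small perturbation used to choose $c$, come from \cite[Lemma~3.3 and Theorem~3.4]{GR}. We realize such covariances by an explicit average of free central limit type. Isometries whose real parts lie in a smaller algebra appear in \cite{Ozawa} and \cite{Robert26}, and the latter builds one by gluing two creation operators. The slicing argument for quasitraces is adapted from \cite[Theorem~3.6]{NgRobert} and \cite[Lemma~4.3]{GR}. Obtaining almost divisibility from a relative commutant is a familiar device (see \cite{Rordam04} and \cite[Section~9]{APRT}). What we add is the construction of the commuting family, and the observation that it yields the whole theorem.

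\emph{AI use statement}: This paper, including its proofs, was produced by an AI system.

\section{Preliminaries}\label{sec:prelim}
\subsection{Weakly selfless cp maps}\label{subsec:selfless}
We fix $A$ and $\phi$ as in Theorem~\ref{thm:main}. A family $(t_i)_i$ in a C*-algebra containing $A$ will be called a \emph{Toeplitz family} with \emph{covariance} $\theta$ if
$$
t_i^*xt_j=\delta_{ij}\theta(x)\qquad\text{for all }x\in A\text{ and all }i,j.
$$

Let $\ell_1,\ell_2,\ldots$ be the canonical creation operators on the Fock correspondence of $\bigoplus_{i=1}^\infty A\otimes_\phi A$, and set
$$
\cT=C^*(A,\ell_1,\ell_2,\ldots),\qquad C=C^*(A,\ell_1+\ell_1^*,\ell_2+\ell_2^*,\ldots).
$$
This is the standard model for the reduced free product, amalgamated over $A$, of the algebras $C^*(A,\ell_i+\ell_i^*)$; see \cite{Shlyakhtenko} and \cite[Theorem~2.4]{BDS}. We shall use just three properties of these objects.
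\begin{enumerate}[(a)]
\item The inclusions $A\subseteq C\subseteq\cT$ are unital, $(\ell_i)_i$ is a Toeplitz family whose covariance is the ucp map $\phi$, and $\ell_i+\ell_i^*\in C$.
\item There is a *-homomorphism $\sigma\colon C\to A^{\cU}$, for some ultrafilter $\cU$, whose restriction to $A$ is the diagonal embedding.
\item Every closed two-sided ideal of $A$ has an approximate unit $(e_\lambda)_\lambda$ such that $(\phi^2(e_\lambda))_\lambda$ is again an approximate unit of it.
\end{enumerate}
Here (b) is the definition of weak selflessness, and (c) is the assumption on approximate units applied twice.

All three properties pass to $M_m(A)\subseteq M_m(C)\subseteq M_m(\cT)$: use $\ell_i\otimes1_m$, $\phi\otimes\mathrm{id}$, $\sigma\otimes\mathrm{id}$, and $e_\lambda\otimes 1_m$. We may therefore replace $A$ by $M_m(A)$ whenever convenient.

We write $\cT_\infty=\ell^\infty(\cT)/c_0(\cT)$, define $C_\infty$ likewise, and regard $A\subseteq C_\infty\subseteq\cT_\infty$.

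\subsection{Pureness and quasitraces}
Let $M_\infty(A)=\bigcup_m M_m(A)$. We write $\precsim$ and $\sim$ for Cuntz subequivalence and equivalence. The Cuntz semigroup $\Cu(A)$ is \emph{almost unperforated} if $(k+1)s\leq kt$ implies $s\leq t$. It is \emph{almost divisible} if, whenever $s'\ll s$ and $N\in\N$, there is $t$ with $Nt\leq s$ and $s'\ll(N+1)t$.

The following facts about positive elements are standard; see \cite{GardellaPerera}, and \cite[Lemma~2.2]{KR} for the first one.
\begin{enumerate}[(C1)]
\item If $\|a-b\|<\epsilon$, then $(a-\epsilon)_+=d^*bd$ for a contraction $d$.
\item If $a\precsim b$ and $\epsilon>0$, then $(a-\epsilon)_+=d^*(b-\eta)_+d$ for some $d$ and some $\eta>0$.
\item The class $[a]$ is the supremum of the classes $[(a-\epsilon)_+]\ll[a]$, each of which has a representative in $M_\infty(A)$. Addition preserves $\ll$ and suprema of increasing sequences.
\end{enumerate}

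A \emph{$2$-quasitrace} is a map $\tau\colon A_+\to[0,\infty]$ that vanishes at $0$, satisfies $\tau(x^*x)=\tau(xx^*)$, is additive on commuting elements, and extends to $M_2(A)_+$ with these properties. It is a trace if it is additive on all of $A_+$. If $\tau$ is lower semicontinuous, then it extends to $(A\otimes\mathcal K)_+$ with the same properties, and $d_\tau(a)=\lim_n\tau(a^{1/n})$ is monotone for $\precsim$; see \cite[Remark~2.27]{BK} and \cite[Section~4]{ERS}. By functional calculus,
\begin{equation}\label{eq:rank}
\tau(a)\leq d_\tau(a)\leq\tau(e)\qquad\text{if $a,e$ are positive contractions and }ea=a.
\end{equation}

The next lemma is our only means of producing Cuntz subequivalences.

\begin{lemma}\label{lem:dominant}
Let $D$ be a C*-subalgebra of $\cT_\infty$, let $a\in M_l(D)_+$, and let $x\in M_{k\times l}(D)$. Suppose that $x=u+v$, where $u,v\in M_{k\times l}(\cT_\infty)$ and
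$$
a^{1/2}u^*ua^{1/2}\geq\alpha a\quad\text{for some }\alpha>\|v\|^2.
$$
Then $a\precsim x^*x$ in $M_l(D)$.
\end{lemma}

\begin{proof}
In a faithful representation of $\cT_\infty$, the triangle inequality gives
$\|xa^{1/2}\xi\|\geq(\sqrt\alpha-\|v\|)\|a^{1/2}\xi\|$ for every vector $\xi$. Hence $(\sqrt\alpha-\|v\|)^2a\leq a^{1/2}x^*xa^{1/2}$, and both sides belong to $M_l(D)$.
\end{proof}

Property (b) is used only in the following lemma.

\begin{lemma}\label{lem:descent}
Let $a,b\in A_+$ and $N\in\N$.
\begin{enumerate}[(i)]
\item If $a\precsim b$ in $C_\infty$, then $a\precsim b$ in $A$.
\item Suppose that $N[c]\leq[a]\leq(N+1)[c]$ in $\Cu(C_\infty)$ for some $c\in(C_\infty)_+$. Then for each $\epsilon>0$ there is $d\in A_+$ with $N[d]\leq[a]$ and $[(a-\epsilon)_+]\leq(N+1)[d]$ in $\Cu(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If finitely many strict norm inequalities with coefficients in $A$ can be solved in $C_\infty$, then they can be solved in $A$: pass to a coordinate in $C$, apply $\sigma$, and pass to a coordinate in $A$. These steps respect positivity and continuous functional calculus. For (i), apply this to $\|x^*bx-a\|<\epsilon$.

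For (ii), choose a column $x$ over $C_\infty$, then $\eta>0$, and then a row $y$ over $C_\infty$, such that
$$
\|x^*((c-\eta)_+\otimes1_{N+1})x-a\|<\epsilon,\qquad\|y^*ay-c\otimes1_N\|<\eta.
$$
Take a solution $(c_0,x_0,y_0)$ over $A$ with $c_0\geq0$. By (C1), $d=(c_0-\eta)_+$ works.
\end{proof}

\subsection{Cuntz--Pedersen comparison}
We use an approximate form of the relation of Cuntz and Pedersen \cite{CP} (cf.\ \cite{Robert09}). For $a,b\in M_\infty(A)_+$, write $a\tle b$ if $a$ is a norm limit of finite sums
$$
\sum_i z_i^*bz_i,\qquad\text{where }z_i\in M_\infty(A)\text{ and }\sum_i z_iz_i^*\leq1.
$$
If $a,b\in M_m(A)$, then by compressing we can take $z_i\in M_m(A)$. The relation is unaffected when both sides are multiplied by the same positive scalar.

\begin{lemma}\label{lem:CP}
The following hold in $M_\infty(A)$.
\begin{enumerate}[(i)]
\item The relation $\tle$ is transitive.
\item If $\sum_{i=1}^n x_ix_i^*\leq b$, then $\sum_{i=1}^n x_i^*x_i\tle b$.
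\item For positive $a_1,\ldots,a_n$, we have $\sum_ia_i\tle\bigoplus_ia_i\tle\sum_ia_i$.
\item If $a\tle b$ and $\epsilon>0$, then $(a-\epsilon)_+\tle(b-\eta)_+$ for all small $\eta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\sum_iz_iz_i^*\leq1$ and $\sum_jw_jw_j^*\leq1$, then $\sum_{i,j}(w_jz_i)(w_jz_i)^*\leq1$. So we can substitute one approximating sum into another.

(ii) Put $z_i=(b+\eta)^{-1/2}x_i$. Then $\sum_iz_iz_i^*\leq1$, and $x_i^*x_i-z_i^*bz_i=\eta z_i^*z_i$ has norm at most $\eta$. Let $\eta\to0$.

(iii) Apply (ii) to the block matrices $x_i=a_i^{1/2}\otimes e_{i1}$ and to their adjoints.

(iv) Choose $z_i$ with $\sum_iz_iz_i^*\leq1$ and $\|a-\sum_iz_i^*bz_i\|<\epsilon$. For small $\eta$, this estimate survives the replacement of $b$ by $(b-\eta)_+$. By (C1), $(a-\epsilon)_+=\sum_i(z_id)^*(b-\eta)_+(z_id)$ for a contraction $d$.
\end{proof}

\section{From weak selflessness to commuting semicirculars}

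We first build a Toeplitz family that lives under a given positive element $b$ and has $t_i^*t_i$ close to $b$. We then add up such families along a partition of unity.

\begin{lemma}\label{lem:local}
Let $b\in A$ be a positive contraction, let $\epsilon>0$, and let $J\subseteq\N$ be infinite. Then there is a Toeplitz family $(t_i)_{i\in\N}$ in $b^{1/2}\cT b^{1/2}$, contained in the linear span of $\bigcup_{j\in J}A\ell_j\cT$, such that
$$
\|t_i^*t_i-b\|\leq2\epsilon,\qquad\dist(t_i+t_i^*,C)\leq\epsilon\qquad\text{for all }i.
$$
\end{lemma}

\begin{proof}
Let $I$ be the closed ideal generated by $b$. By (c), there is a positive contraction $e\in I$ such that
\begin{equation}\label{eq:e}
\|b^{1/2}(1-\phi^2(e))b^{1/2}\|<\epsilon.
\end{equation}
Finite sums of elements $y^*by$ are dense in $I_+$, so we may assume that $e=\sum_{j=1}^my_j^*by_j$. Choose $\kappa>0$ so small that the elements $w_j=\kappa^{1/2}y_j$ satisfy $\sum_{j=1}^mw_jw_j^*\leq\epsilon$. Put $w_0=1$ and define
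$$
\psi(x)=\sum_{j=0}^m\phi(w_j^*xw_j),\qquad\psi'(x)=\sum_{j=0}^mw_j\phi(x)w_j^*\qquad(x\in A).
$$
Set $q=\psi(b)$ and $c=(q+\epsilon\kappa)^{-1/2}$. Since $q\geq\kappa\phi(e)$, we have
$$
1\geq cqc=1-\epsilon\kappa(q+\epsilon\kappa)^{-1}\geq1-\epsilon(\phi(e)+\epsilon)^{-1}\geq\phi(e)-\epsilon,
$$
where the last step uses $0\leq\phi(e)\leq1$. It follows that
$$
\phi^2(e)-\epsilon\leq\phi(cqc)\leq\psi'(cqc)\leq\psi'(1)\leq1+\epsilon.
$$
Together with \eqref{eq:e}, this gives
\begin{equation}\label{eq:normalized}
\|b^{1/2}\psi'(cqc)b^{1/2}-b\|\leq2\epsilon.
\end{equation}

Choose $n$ such that $n^{-1/2}\|c\|\|\psi(1)\|\leq\epsilon$. Relabel the creation operators indexed by $J$ as $\ell_{ipj}$, where $i\in\N$, $1\leq p\leq n$, and $0\leq j\leq m$. Set
$$
u_{ip}=\sum_{j=0}^mw_j\ell_{ipj},\qquad v_{ip}=\sum_{j=0}^m\ell_{ipj}w_j^*.
$$
By (a), $(u_{ip})_{i,p}$ and $(v_{ip})_{i,p}$ are Toeplitz families with covariances $\psi$ and $\psi'$, respectively, and $u_{ip}+v_{ip}^*\in C$. Now define
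$$
t_i=\frac1{\sqrt n}\,b^{1/2}\Big(\sum_{p=1}^nu_{ip}\,c\,v_{ip}\Big)b^{1/2}.
$$
For $x\in A$, the two Toeplitz relations give
$$
t_i^*xt_{i'}=\delta_{ii'}\,b^{1/2}\psi'\big(c\,\psi(b^{1/2}xb^{1/2})\,c\big)b^{1/2}.
$$
Thus $(t_i)_i$ is a Toeplitz family, and $\|t_i^*t_i-b\|\leq2\epsilon$ by \eqref{eq:normalized}.

Finally, for $u=u_{ip}$ and $v=v_{ip}$ we have
$$
ucv+(ucv)^*+ucu^*=(u+v^*)c(u+v^*)^*-\psi'(c)\in C.
$$
Hence $\dist(t_i+t_i^*,C)\leq n^{-1/2}\|\sum_pu_{ip}cu_{ip}^*\|$. The terms of this sum are positive, pairwise orthogonal, and of norm at most $\|c\|\|\psi(1)\|$. So the distance is at most $\epsilon$.
\end{proof}

\begin{theorem}\label{thm:commuting}
For every positive contraction $b\in A$ there is a Toeplitz family $(t_i)_{i\in\N}$ of isometries in $\cT_\infty$ such that $t_ib=bt_i$ and $t_i+t_i^*\in C_\infty$ for all $i$.
\end{theorem}

\begin{proof}
Fix $n\in\N$. Let $f_k(s)=(1-|ns-k|)_+$ for $k=0,\ldots,n$. These functions form a partition of unity on $[0,1]$. Choose disjoint infinite sets $J_0,\ldots,J_n\subseteq\N$, and apply Lemma~\ref{lem:local} to $f_k(b)$ and $J_k$, with $\epsilon=1/(2n(n+1))$. Call the resulting family $(t_{k,i})_i$ and set
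$$
t_i^{(n)}=\sum_{k=0}^nt_{k,i}.
$$
As the sets $J_k$ are disjoint, $t_{k,i}^*At_{k',i'}=0$ for $k\neq k'$. Therefore $(t_i^{(n)})_i$ is a Toeplitz family, and
$$
\|(t_i^{(n)})^*t_i^{(n)}-1\|\leq\frac1n,\qquad\dist\big(t_i^{(n)}+(t_i^{(n)})^*,C\big)\leq\frac1n.
$$

The element $t_{k,i}$ has norm at most $2$ and lies in $f_k(b)^{1/2}\cT f_k(b)^{1/2}$. Since $|s-k/n|\leq1/n$ on the support of $f_k$, the commutator $[b,t_{k,i}]=[b-k/n,t_{k,i}]$ has norm at most $4/n$. This commutator also lies in $f_k(b)^{1/2}\cT f_k(b)^{1/2}$, and these subalgebras are pairwise orthogonal for indices $k$ of the same parity. Summing over even and odd $k$ separately, we get $\|[b,t_i^{(n)}]\|\leq8/n$.

The classes $t_i\in\cT_\infty$ of the sequences $(t_i^{(n)})_n$ have the required properties.
\end{proof}

\section{From commuting semicirculars to comparison}

With a little room to spare, the relation $\tle$ implies Cuntz subequivalence. Almost unperforation and the additivity of quasitraces are both consequences of this.

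\begin{theorem}\label{thm:comparison}
Let $a,b,e\in M_\infty(A)_+$ satisfy $ea=a$ and $\|b\|\leq1$. If $\gamma e\tle b$ for some $\gamma>1$, then $a\precsim b$.
\end{theorem}

\begin{proof}
Replacing $A$ by a matrix algebra over it, we may assume that $a,b,e\in A$. Fix $1<\alpha<\gamma$ and choose $z_1,\ldots,z_n\in A$ such that
$$
\sum_iz_iz_i^*\leq1,\qquad\sum_iz_i^*bz_i\geq\gamma e-(\gamma-\alpha)1.
$$
Let $(t_i)_i$ be the isometries that Theorem~\ref{thm:commuting} provides for $b$. Set
$$
u=b^{1/2}\sum_it_iz_i,\qquad v=b^{1/2}\sum_it_i^*z_i,\qquad x=u+v\in b^{1/2}C_\infty.
$$
Since $t_i^*bt_j=\delta_{ij}b$, we have $u^*u=\sum_iz_i^*bz_i$, and so $a^{1/2}u^*ua^{1/2}\geq\alpha a$. Since $(t_i)_i$ is a Toeplitz family,
$$
vv^*=b^{1/2}\,t_1^*\Big(\sum_iz_iz_i^*\Big)t_1\,b^{1/2}\leq1.
$$
By Lemma~\ref{lem:dominant}, $a\precsim x^*x\precsim b$ in $C_\infty$. Now apply Lemma~\ref{lem:descent}(i).
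\end{proof}

\begin{theorem}\label{thm:unperforated}
$\Cu(A)$ is almost unperforated.
\end{theorem}

\begin{proof}
By (C3), it is enough to take $a,b\in M_\infty(A)_+$ with $(k+1)[a]\leq k[b]$ and to show that $(a-\epsilon)_+\precsim b$ for each $\epsilon>0$. Let $c=\min\{2a/\epsilon,2\}$ and $e=(c-1)_+$. Then $c\sim a$, and $e$ is a positive contraction that acts as a unit on $(a-\epsilon)_+$.

Apply (C2) to $c\otimes1_{k+1}\precsim b\otimes1_k$. We obtain $e\otimes1_{k+1}=x^*x$, where $x=((b-\eta)_+^{1/2}\otimes1_k)d$ for some $d$ and some $\eta>0$. Let $b'=\min\{b/\eta,1\}$. Since $\|x\|\leq1$ and $(b'\otimes1_k)x=x$, we have $xx^*\leq b'\otimes1_k$. By Lemma~\ref{lem:CP},
$$
(k+1)e\tle e\otimes1_{k+1}\tle b'\otimes1_k\tle kb'.
$$
Theorem~\ref{thm:comparison}, with $\gamma=(k+1)/k$, gives $(a-\epsilon)_+\precsim b'\sim b$.
\end{proof}

\begin{theorem}\label{thm:quasitraces}
Let $\tau$ be a lower semicontinuous $[0,\infty]$-valued $2$-quasitrace on $A$. If $a\tle b$, then $\tau(a)\leq\tau(b)$. Consequently, $\tau$ is a trace.
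\end{theorem}

\begin{proof}
Given $c\in M_\infty(A)_+$ and $\eta>0$, cut $c$ into the slices
$$
c_i=\min\{(c/\eta-i)_+,1\},\qquad i=0,1,\ldots.
$$
Only finitely many are nonzero, $c_ic_{i+1}=c_{i+1}$, and $\eta\sum_{i\geq j}c_i=(c-j\eta)_+$. Put $L_j(c,\eta)=c_j\oplus c_{j+1}\oplus\cdots$. This is a positive contraction, and $L_0(c,\eta)$ acts as a unit on $L_1(c,\eta)$. Lemma~\ref{lem:CP}(iii) and the additivity of $\tau$ on commuting elements give
\begin{equation}\label{eq:slices}
\eta L_j(c,\eta)\tle(c-j\eta)_+\tle\eta L_j(c,\eta),\qquad\eta\,\tau(L_j(c,\eta))=\tau((c-j\eta)_+).
\end{equation}

Suppose that $a\tle b$. Fix $\epsilon>0$ and $\gamma>1$, and set $a'=(a-\epsilon)_+$. By Lemma~\ref{lem:CP}(iv), $a'\tle(b-\eta)_+$ for all small $\eta>0$. For such an $\eta$, write $X_j=L_j(a',\gamma\eta)$ and $Y_j=L_j(b,\eta)$. By \eqref{eq:slices},
$$
\gamma\eta X_0\tle a'\tle(b-\eta)_+\tle\eta Y_1.
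$$
Thus $\gamma X_0\tle Y_1$, and Theorem~\ref{thm:comparison} yields $X_1\precsim Y_1$. By \eqref{eq:rank},
$$
\tau(X_1)\leq d_\tau(X_1)\leq d_\tau(Y_1)\leq\tau(Y_0).
$$
Multiplying by $\gamma\eta$ and using \eqref{eq:slices}, we get $\tau((a'-\gamma\eta)_+)\leq\gamma\tau(b)$. Let $\eta\to0$, then $\gamma\to1$, and then $\epsilon\to0$. Lower semicontinuity gives $\tau(a)\leq\tau(b)$.

Now let $a,b\in A_+$ be arbitrary. Since $a+b\tle a\oplus b\tle a+b$, we conclude that $\tau(a+b)=\tau(a\oplus b)=\tau(a)+\tau(b)$.
\end{proof}

\section{Almost divisibility}

The unit of the C*-algebra generated by infinitely many free semicirculars is known to be almost divisible (cf.\ \cite[Section~6.3]{Robert12}). We include a direct proof from Lemma~\ref{lem:dominant}.

\begin{lemma}\label{lem:unit}
Let $t_1,t_2,\ldots\in\cT_\infty$ satisfy $t_i^*t_j=\delta_{ij}1$. Set $h_i=t_i+t_i^*$ and $D=C^*(1,h_1,h_2,\ldots)$. For each $N\in\N$ there is $p\in D_+$ such that $N[p]\leq[1]\leq(N+1)[p]$ in $\Cu(D)$.
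\end{lemma}

\begin{proof}
Let $\mu$ be the standard semicircle law on $[-2,2]$. For $f\in C([-2,2])$ and $i,j\geq2$,
\begin{equation}\label{eq:semicircle}
t_i^*f(h_1)t_j=\delta_{ij}\int f\,d\mu.
\end{equation}
Indeed, each word in $t_1,t_1^*$ reduces to some $t_1^k(t_1^*)^l$, and $t_i^*t_1^k(t_1^*)^lt_j=0$ unless $k=l=0$. The words of length $n$ that reduce to $1$ correspond to Dyck paths, so their number is the $n$th moment of $\mu$. This proves \eqref{eq:semicircle} for polynomials, hence for all $f$.

Since $\mu$ has no atoms, there are continuous $f,g\colon[-2,2]\to[0,1]$ with $gf=f$ and
$$
\frac1{N+1}<\int f\,d\mu\leq\int g\,d\mu<\frac1N.
$$
Set $p=f(h_1)$ and $e=g(h_1)$.

Let $x$ be the column with entries $p^{1/2}h_i$, for $2\leq i\leq N+2$. Write $x=u+v$, where $u$ and $v$ have entries $p^{1/2}t_i$ and $p^{1/2}t_i^*$. Then
$$
u^*u=(N+1)\int f\,d\mu>1,\qquad vv^*=p\otimes1_{N+1}\leq1.
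$$
Lemma~\ref{lem:dominant} gives $1\precsim x^*x\precsim p\otimes1_{N+1}$ over $D$.

Next let $x$ be the row with entries $h_ie^{1/2}$, for $2\leq i\leq N+1$. Write $x=u+v$, where $u$ and $v$ have entries $t_ie^{1/2}$ and $t_i^*e^{1/2}$. This time
$$
u^*u=e\otimes1_N,\qquad vv^*=N\int g\,d\mu<1.
$$
Since $ep=p$, Lemma~\ref{lem:dominant} with $\alpha=1$ gives $p\otimes1_N\precsim x^*x\sim xx^*\precsim1$ over $D$.
\end{proof}

\begin{theorem}\label{thm:divisible}
$\Cu(A)$ is almost divisible.
\end{theorem}

\begin{proof}
Let $s'\ll s$ in $\Cu(A)$ and let $N\in\N$. By (C3), there are a positive contraction $a\in M_\infty(A)$ and $\epsilon>0$ such that $s'\ll[(a-\epsilon)_+]$ and $[a]\leq s$. Passing to a matrix algebra, we may assume that $a\in A$.

Apply Theorem~\ref{thm:commuting} to $a$, and Lemma~\ref{lem:unit} to the resulting isometries. The algebra $D$ is contained in $C_\infty$ and commutes with $a$. Hence Cuntz subequivalences over $D$ remain valid over $C_\infty$ after multiplying both sides by $a$, and so
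$$
N[ap]\leq[a]\leq(N+1)[ap]\qquad\text{in }\Cu(C_\infty).
$$
Lemma~\ref{lem:descent}(ii) provides $d\in A_+$ with $N[d]\leq[a]\leq s$ and $s'\ll[(a-\epsilon)_+]\leq(N+1)[d]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:unperforated} and~\ref{thm:divisible} say that $A$ is pure. The assertion about $2$-quasitraces is Theorem~\ref{thm:quasitraces}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGKEP} T. Amrutam, D. Gao, S. Kunnawalkam Elayavalli, and G. Patchell, \emph{Strict comparison in reduced group C*-algebras}, Invent. Math. \textbf{242} (2025).

\bibitem{APRT} R. Antoine, F. Perera, L. Robert, and H. Thiel, \emph{Traces on ultrapowers of C*-algebras}, J. Funct. Anal. \textbf{286} (2024), arXiv:2303.01929.

\bibitem{BK} E. Blanchard and E. Kirchberg, \emph{Non-simple purely infinite C*-algebras: the Hausdorff case}, J. Funct. Anal. \textbf{207} (2004), 461--513.

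\bibitem{BDS} N. P. Brown, K. Dykema, and D. Shlyakhtenko, \emph{Topological entropy of free product automorphisms}, Acta Math. \textbf{189} (2002), 1--35.

\bibitem{CP} J. Cuntz and G. K. Pedersen, \emph{Equivalence and traces on C*-algebras}, J. Funct. Anal. \textbf{33} (1979), 135--164.

\bibitem{ERS} G. A. Elliott, L. Robert, and L. Santiago, \emph{The cone of lower semicontinuous traces on a C*-algebra}, Amer. J. Math. \textbf{133} (2011), 969--1005.

\bibitem{GJKEPR} D. Gao, M. Junge, S. Kunnawalkam Elayavalli, G. Patchell, and L. Robert, \emph{Selfless C*-correspondences, operator valued C*-probability spaces and completely positive maps}, arXiv:2607.20361.

\bibitem{GardellaPerera} E. Gardella and F. Perera, \emph{The modern theory of Cuntz semigroups of C*-algebras}, arXiv:2212.02290.

\bibitem{GR} M. Gould and L. Robert, \emph{Regularity and selfless cp maps}, arXiv:2610.34000.

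\bibitem{Haagerup} U. Haagerup, \emph{Quasitraces on exact C*-algebras are traces}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{36} (2014), 67--92.

\bibitem{KR} E. Kirchberg and M. R{\o}rdam, \emph{Infinite non-simple C*-algebras: absorbing the Cuntz algebra $\mathcal O_\infty$}, Adv. Math. \textbf{167} (2002), 195--264.

\bibitem{NgRobert} P. W. Ng and L. Robert, \emph{Sums of commutators in pure C*-algebras}, M\"unster J. Math. \textbf{9} (2016), 121--154.

\bibitem{Ozawa} N. Ozawa, \emph{Proximality and selflessness for group C*-algebras}, arXiv:2508.07938.

\bibitem{Robert09} L. Robert, \emph{On the comparison of positive elements of a C*-algebra by lower semicontinuous traces}, Indiana Univ. Math. J. \textbf{58} (2009), 2509--2515.

\bibitem{Robert12} L. Robert, \emph{Classification of inductive limits of 1-dimensional NCCW complexes}, Adv. Math. \textbf{231} (2012), 2802--2836.

\bibitem{selfless} L. Robert, \emph{Selfless C*-algebras}, Adv. Math. \textbf{478} (2025).

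\bibitem{Robert26} L. Robert, \emph{Strict comparison and selflessness}, arXiv:2609.15776.

\bibitem{Rordam04} M. R{\o}rdam, \emph{The stable and the real rank of $\mathcal Z$-absorbing C*-algebras}, Internat. J. Math. \textbf{15} (2004), 1065--1084.

\bibitem{Shlyakhtenko} D. Shlyakhtenko, \emph{$A$-valued semicircular systems}, J. Funct. Anal. \textbf{166} (1999), 1--47.

\bibitem{Thiel} H. Thiel, \emph{Ranks of operators and pureness of C*-algebras}, arXiv:2610.06761.

\end{thebibliography}

\end{document}
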